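\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cy}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Invariant tori in higher order averaging]{Invariant tori in higher order averaging:\\ optimal range, regularity, and measure of phase locking}
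\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a periodic perturbative differential system of class $C^r$ whose first non-vanishing averaged equation has order $\ell$ and possesses a hyperbolic limit cycle. Novaes and Pereira found an invariant torus of class $C^{r-\ell}$ when $\ell\le r-2$. For $\ell\le r-4$, they showed that its return map is $C^{r-\ell-3}$ conjugate to an irrational rotation for a set of parameters of positive measure. We prove a sharp form of this theorem for all $r\ge2$ and $\ell\le r$. The torus is of class $C^r$. The phase-locked parameters in $(0,\delta]$ have measure $O(\delta^{\ell(r-2)+5/2})$. For almost every other parameter, the conjugacy is of class $C^\beta$ for all $\beta<r-\frac12$. Examples show that neither the range of $\ell$ nor any of these three exponents can be improved.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

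A classical theorem of Bogoliubov and Mitropolsky \cite{BM} and Hale \cite{Hale} associates an invariant torus of a periodic equation $\dot\bx=\e F_1(t,\bx)$ to each hyperbolic limit cycle of its time average. Novaes and Pereira \cite{NP} extended it to averages of higher order, for equations
\begin{equation}\label{eq:main}
\dot\bx=\sum_{i=1}^N\e^iF_i(t,\bx)+\e^{N+1}\tilde F(t,\bx,\e),\qquad (t,\bx,\e)\in\R\times D\times[0,\e_0].
\end{equation}
Here $D\subset\R^n$ is open and bounded, and $F_i$, $\tilde F$ are $T$-periodic in $t$ and of class $C^r$, where $r\ge2$ is an integer. The torus lives in the phase space $\s^1\times D$, $\s^1=\R/T\Z$, of the extended system
\begin{equation}\label{eq:ext}
\tau'=1,\qquad \bx'=\sum_{i=1}^N\e^iF_i(\tau,\bx)+\e^{N+1}\tilde F(\tau,\bx,\e).
\end{equation}
This paper determines up to which order of averaging the theorem holds, how smooth the torus is, how often the motion on it is quasi-periodic, and how smoothly that motion can be linearized.

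\subsection{Averaged functions and earlier results}\label{sec:earlier}
Let $P_\e$ be the time-$T$ map of \eqref{eq:main}. For $i\le\min(N,r+1)$, the \emph{Melnikov function} $\f_i$ is the coefficient of $\e^i$ in the Taylor expansion of $P_\e$ at $\e=0$. It equals $\int_0^TF_i\,dt$ plus iterated integrals of polynomials in $F_1,\dots,F_{i-1}$ and their $\bx$-derivatives of order at most $i-1$ (see \cite{LNT,Nov}). If $\f_1=\dots=\f_{\ell-1}=0$, then the averaged function of order $\ell$ is $\bg_\ell=\f_\ell/T$ by \cite[Corollary A]{Nov}, and $\dot\bx=\bg_\ell(\bx)$ is called the \emph{guiding system}.

Suppose that the guiding system has a hyperbolic limit cycle. For $\ell\le r-2$, \cite[Theorem A]{NP} gives a locally unique invariant torus of class $C^{r-\ell}$, its $C^0$ convergence, and the dimensions of its stable and unstable sets. For $\ell\le r-4$ it also gives, through a theorem of Herman \cite{Her77}, the Luzin N property of the rotation number and a set of parameters of positive measure for which the return map is $C^{r-\ell-3}$ conjugate to an irrational rotation. Normal hyperbolicity of the torus was proved in \cite{PNC} for attracting planar cycles. More recently, \cite[Theorem B]{NP26} treated attracting $r_H$-normally hyperbolic $d$-tori with trivial normal bundle, assuming $\ell\le r-3$ and $r_H\le r-\ell$. All these works start from the averaged form of \eqref{eq:main}, whose remainder is in general only $C^{r-\ell}$. We work with $P_\e$ itself.

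\subsection{Statement of the main theorem}
Lebesgue measure is denoted by $|\cdot|$.

\begin{mtheorem}\label{thmA}
Let $r\ge2$ and $1\le\ell\le\min(N,r)$. Suppose that $\f_1=\dots=\f_{\ell-1}=0$ and that the guiding system has a hyperbolic limit cycle $\Gamma$ of least period $\omega$. Then there are $\bar\e,C>0$ and a neighborhood $V$ of $\Gamma$ such that the following holds for $\e\in(0,\bar\e]$.
\begin{enumerate}[label=\alph*)]
\item {\bf Existence:} System \eqref{eq:ext} has an invariant torus $M_\e\subset\s^1\times V$, which contains every invariant subset of $\s^1\times V$.
\item {\bf Regularity:} $M_\e$ is of class $C^r$, and so is the manifold $\bigcup_{\e>0}M_\e\times\{\e\}$.
\item {\bf Convergence:} $M_\e\to\s^1\times\Gamma$ in the $C^{r-\ell+1}$ topology as $\e\to0$, and their Hausdorff distance is at most $C\e$.
\item {\bf Stability:} $M_\e$ is $r$-normally hyperbolic. If $n_s$ multipliers of $\Gamma$ have modulus less than $1$, then the local stable and unstable sets of $M_\e$ are $C^r$ manifolds of dimensions $n_s+2$ and $n-n_s+1$.
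\item {\bf Dynamics:} Let $p_\e$ be the restriction of $P_\e$ to the circle $S_\e=M_\e\cap\{\tau=0\}$, and let $\rho(\e)$ be its rotation number.
\begin{enumerate}[label=e.\arabic*)]
\item $\rho$ is non-decreasing and absolutely continuous, and $\rho(\e)=\e^\ell T/\omega+O(\e^{\ell+1})$.
\item The phase-locked set $\mathcal L=\{\e:\rho(\e)\in\Q\}$ satisfies
\[
|\mathcal L\cap(0,\delta]|\le C\,\delta^{\ell(r-2)+5/2}\qquad\text{for all }\delta\in(0,\bar\e].
\]
\item For almost every $\e\notin\mathcal L$, the map $p_\e$ is conjugate to an irrational rotation by a diffeomorphism which is of class $C^\beta$ for every $\beta<r-\frac12$.
\end{enumerate}
\end{enumerate}
\end{mtheorem}

\begin{remark}
Statement e) is the main part. By the theorem of Herman and Yoccoz (Theorem \ref{thm:HY} below), a single $C^r$ circle diffeomorphism, $r\ge3$, with a typical rotation number has a conjugacy of class $C^\beta$ for $\beta<r-1$. For individual maps this loss of one derivative cannot be avoided \cite{KO1}, and for $r=2$ the conjugacy may be singular \cite{HS}. According to e.3), only half a derivative is lost at a typical parameter of a fixed family, even when $r=2$.
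\end{remark}

\begin{remark}\label{rem:general}
The argument of Subsection \ref{sec:geo} applies to any compact $r_H$-normally hyperbolic invariant manifold of the guiding system, with $1\le r_H\le r$ and $\ell\le\min(N,r)$. It gives an $r_H$-normally hyperbolic invariant manifold of \eqref{eq:ext} of class $C^{r_H}$, converging in the $C^{\min(r_H,r-\ell+1)}$ topology. This also extends \cite[Theorem B]{NP26}.
\end{remark}

\subsection{Optimality}

\begin{mtheorem}\label{thmB}
Let $r\ge2$ and $n=2$.
\begin{enumerate}[label=\alph*)]
\item There is a system \eqref{eq:main} with $N=r+1$ and $\f_1=\dots=\f_r=0$ whose guiding system is $C^\infty$ and has a hyperbolic limit cycle $\Gamma$, and which has three distinct invariant tori converging to $\s^1\times\Gamma$.
\end{enumerate}
For all $1\le\ell\le\min(N,r)$, each of the following occurs for some system satisfying the hypotheses of Theorem \ref{thmA}.
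\begin{enumerate}[label=\alph*),start=2]
\item For all small $\e>0$, the torus $M_\e$ is not of class $C^\beta$ for any $\beta>r$.
\item For an arbitrary prescribed positive function $\psi$ with $\psi(\delta)\to0$ as $\delta\to0$,
\[
\limsup_{\delta\to0}\frac{|\mathcal L\cap(0,\delta]|}{\psi(\delta)\,\delta^{\ell(r-2)+5/2}}=\infty.
\]
\item For almost every small $\e$, there is no $\beta>r-\frac12$ for which $p_\e$ is $C^\beta$ conjugate to an irrational rotation.
\end{enumerate}
\end{mtheorem}

We make no assertion about the endpoint $\beta=r-\frac12$.

Section \ref{sec:fl} contains the results on circle maps on which e) rests. Theorem \ref{thmA} is proved in Section \ref{sec:A} and Theorem \ref{thmB} in Section \ref{sec:B}. Three propositions stated in Section \ref{sec:fl} are proved in the Appendix. We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ when $X\lesssim Y\lesssim X$.

\section{Fundamental Lemma}\label{sec:fl}

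The notation of this section and of the Appendix is independent of that of \eqref{eq:main}. We consider lifts of circle diffeomorphisms
\begin{equation}\label{eq:family}
g(x)=g_\la(x)=x+\la+u(x,\la),\qquad (x,\la)\in\R\times[0,1],
\end{equation}
where $u$ is of class $C^2$ and $1$-periodic in $x$, $u(0,\la)=0$, and $\|u\|_{C^2}\le\eta_0$. Here $\eta_0$ is a small absolute constant. The translation number $\rho(\la)$ of $g_\la$ is continuous and non-decreasing, with $\rho(0)=0$ and $\rho(1)=1$. Implied constants in this section are absolute.

\begin{lemma}[Fundamental Lemma]\label{lem:fund}
If $\eta_0$ is small enough, then:
\begin{enumerate}[label=\alph*)]
\item $|\rho^{-1}(\Q)|\lesssim\|\p_x^2u\|_{L^2([0,1]^2)}+\|\p_\la\p_xu\|_{L^2([0,1]^2)}$;
\item the preimage under $\rho$ of a null set of irrational numbers is a null set.
\end{enumerate}
\end{lemma}

The following three propositions hold under the same assumptions.

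\begin{proposition}\label{prop:ac}
The function $\rho$ is absolutely continuous.
\end{proposition}

\begin{proposition}\label{prop:C2}
For almost every $\la\notin\rho^{-1}(\Q)$, the map $g_\la$ is $C^\beta$ conjugate to a rotation for all $\beta<\frac32$.
\end{proposition}

\begin{proposition}\label{prop:Cr}
If $u$ is of class $C^r$, $r\ge3$, then the same is true for all $\beta<r-\frac12$.
\end{proposition}

For $C^3$ families, Proposition \ref{prop:ac} is due to Herman \cite{Her77}. The comparison between Farey intervals and parameter intervals behind b) is in the spirit of Graczyk \cite{Gra} and Tsujii \cite{Tsu}. Mean square estimates of the nonlinearity of a single map appear in Katznelson and Ornstein \cite{KO2}. Our additional ingredient is that averaging over the parameter makes this nonlinearity decay at a definite rate. When $\la$ varies, the successive returns of an orbit move with different velocities, and their contributions become almost orthogonal.

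\subsection{Velocity averaging}
The orthogonality comes from a discrete version of the averaging lemma of Golse, Lions, Perthame, and Sentis \cite{GLPS}, with essentially their proof.

\begin{lemma}\label{lem:vel}
Let $\kappa\ge1$ and $t_0\asymp1$. Let $V_j(x,t)$ be compactly supported $C^1$ functions on $\R\times[0,t_0]$, indexed by a finite set of integers. Then, with $L^2$ norms on this strip,
\[
\Big\|\sum_j\p_xV_j\Big\|^2\lesssim\sum_j\Big(\kappa\|\p_xV_j\|^2+\kappa^{-1}\|(\p_t-j\p_x)V_j\|^2+\kappa^{-1}\|V_j\|^2\Big).
\]
\end{lemma}

\begin{proof}
Reflect $V_j(x-jt,t)$ evenly across $t=0$ and $t=t_0$, multiply by a cutoff in $t$, and undo the shear. This extends $V_j$ to an element of $H^1(\R^2)$ and multiplies the right-hand side by at most a constant. For the Fourier transforms at $(\xi,\tau)$, $\xi\ne0$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_j\xi\hat V_j\Big|^2\le\sum_j\big(\kappa\xi^2+\kappa^{-1}(\tau-j\xi)^2\big)|\hat V_j|^2\cdot\sum_{j\in\Z}\frac{\kappa}{\kappa^2+(\tau/\xi-j)^2}.
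\]
The last sum is bounded by an absolute constant. Plancherel's theorem concludes the proof.
\end{proof}

\subsection{Cylinders and cells}
A \emph{cylinder} $\cy$ of level $n\ge0$ is the closure of the set of irrationals in $[0,1]$ with prescribed partial quotients $a_1,\dots,a_n$. In terms of the convergents $p_i/q_i$, its endpoints are
\[
\frac pq=\frac{p_n}{q_n},\qquad \frac{p'}{q'}=\frac{p_n+p_{n-1}}{q_n+q_{n-1}}.
\]
Thus $q\le q'\le2q$ and $|\cy|=1/(qq')$. We call $q$ the \emph{denominator} of $\cy$. Let $\la_{p/q}$ be the unique parameter with $g^q(0)=p$. The \emph{window} $W=W_\cy$ is the closed interval between $\la_{p/q}$ and $\la_{p'/q'}$. It satisfies $\rho^{-1}(\operatorname{int}\cy)\subset W\subset\rho^{-1}(\cy)$. Nested cylinders have nested windows, and cylinders with disjoint interiors have windows with disjoint interiors. We describe the case $p/q<p'/q'$. In the other case one exchanges $A$ and $B$ in the definitions of $H$ and $I_0$ below.

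For $\la\in W$, put
\[
A=g^q-p,\qquad B=g^{q'}-p',\qquad H=A\circ B^{-1}.
\]
The maps $g^j-l$, $j,l\in\Z$, commute and have translation numbers $j\rho-l$. If one of them has a strictly larger translation number than another, then it is larger at every point. The translation number $\vartheta$ of $H$ is affine in $\rho$ and lies in $[1/q',1/q]$. Those of $A$ and $B^{-1}$ lie in $[0,\vartheta]$.

A \emph{cell} is an interval $[x,H(x)]$, and an \emph{$m$-block} is an interval $[x,H^m(x)]$. Iterates of cells are cells. The \emph{base cell} $I_0=[B(0),A(0)]$ contains $0$. Define
\[
v=\log\p_xg,\qquad L_j=\log\p_xg^j,\qquad M_m=\max_{0\le j\le m}|\p_xL_j|,\qquad
b_j=\frac{\p_\la g^j}{\p_xg^j}=\sum_{i=1}^j\frac{(\p_\la g)\circ g^{i-1}}{\p_xg^i},
\]
and, with suprema over all cells $I$,
\[
D(\la)=\sup_I\max_{0\le j\le q}\osc_IL_j,\qquad E(\la)=\sup_I|I|\int_IM_q^2\,dx.
\]
We also set
\[
\sigma(\la)=\sum_{0\le i<q}|g^iI_0|^{-1},\qquad \cN(\la)=\int_0^1|\p_\la v|^2dx,
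\]
and let $d$ be the value of $|I_0|$ at $\la_{p/q}$. A subscript indicates the cylinder when needed. A cell is \emph{near} if it lies within $m$ cells of $I_0$ for some $m$ with $mD\le1$.

\begin{lemma}\label{lem:cells}
The following holds for $\la\in W$.
\begin{enumerate}[label=\roman*)]
\item On the circle, any $q$ consecutive iterates of a cell have bounded overlap, and any $q$ consecutive points of an orbit meet every $4$-block.
\item $\|L_q\|_\infty+\|L_{q'}\|_\infty\lesssim D\le E^{1/2}\lesssim\eta_0$.
\item $|W|\asymp1/\sigma\lesssim q^{-2}$. A near cell has length $\asymp d$, and $b_j\asymp d/|W|$ on it for $q\le j\le3q$.
\item On a near cell $I$, for $0\le j\le2q$,
\[
|W|\,|\p_\la L_j|\lesssim1,\qquad \frac{|W|^2}{d}\int_I|\p_\la L_j|^2dx\lesssim E+q^{-2}\cN.
\]
\item $\sup_WD^3\lesssim|W|^{-1}\int_WE\,d\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If a cell meets its image under $g^j-l$ with $|j|<q$, then $|j\rho-l|\le\vartheta$. Hence $|jp-lq|\le2$, which leaves at most ten pairs $(j,l)$. Next, given $z\in\R$ and $m\in\Z$, write $m=jp-lq$ with $0\le j<q$, and set $z_m=g^j(z)-l$. Since $j\rho-l\in[m/q,(m+1)/q)$ and $2/q\le4\vartheta$, we have $z_{m+1}<H^4(z_m)$. As $z_m\to\pm\infty$ for $m\to\pm\infty$, every $4$-block contains some $z_m$.

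ii) By i), $\osc_IL_j\le\sum_{i<q}\int_{g^iI}|\p_xv|\lesssim\eta_0$ for $j\le q$. Therefore $|I|M_q\lesssim\eta_0\sum_{i<q}|g^iI|\lesssim\eta_0$ on $I$, and $E\lesssim\eta_0^2$. The Cauchy--Schwarz inequality gives $D^2\le E$. For $0\le j\le q$,
\[
L_q(g^jx)-L_q(x)=L_j(Ax)-L_j(x)=O(D).
\]
Together with i), this bounds the oscillation of $L_q$ on the whole circle by $O(D)$, and $L_q$ vanishes somewhere. The same argument applies to $L_{q'}$.

iii) By ii), $\log\p_xH=O(D)$. Hence $|g^iI|\asymp|g^iI_0|$ for all $i$ when $I$ is near. Also $|g^{i+q}I|\asymp|g^iI|$. Bounded distortion now gives $b_j\asymp|I_0|\sigma$ on $I$ for $q\le j\le3q$. Differentiating the endpoints of $g^iI_0$, we get $|\p_\la\log|g^iI_0||\lesssim\sigma$ for $0\le i<q$.

The ratio $A(0)/|I_0|$ goes from $0$ to $1$ on $W$. Its derivative is a convex combination of $\p_\la A(0)/|I_0|$ and $\p_\la B(0)/|I_0|$, so it is $\asymp\sigma$. Thus $\int_W\sigma\asymp1$. It follows that each $|g^iI_0|$, and hence $\sigma$, varies by a bounded factor on $W$. So $|I_0|\asymp d$ and $\sigma|W|\asymp1$. Finally, $q^2\le\sigma\sum_{i<q}|g^iI_0|\lesssim\sigma$.

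iv) We have $\p_\la L_j=\sum_{i<j}\big(b_i\,\p_x(L_{i+1}-L_i)+(\p_\la v)\circ g^i\big)$. Since $b_i$ increases with $i$, summation by parts yields
\[
|\p_\la L_j|\le2b_{2q}M_{2q}+\sum_{i<2q}|\p_\la v|\circ g^i.
\]
Moreover $M_{2q}\le M_q+(M_q\circ A)\p_xA$. The pointwise bound follows, and so does the contribution $E$ of the first term to the integral. By the Cauchy--Schwarz inequality and i), the root mean square of the second term on $I$ is at most a constant times
\[
\sum_{i<2q}|g^iI|^{-1/2}\|\p_\la v\|_{L^2(g^iI)}\lesssim(\sigma\cN)^{1/2}.
\]
It remains to note that $|W|^2\sigma\lesssim q^{-2}$.

v) Fix $J_*=[-C_0d,C_0d]$, with $C_0$ so large that $J_*$ contains a $5$-block for all $\la\in W$. For small $\eta_0$, it is covered by boundedly many near cells. By i), every cell is, modulo $1$, the image under some $g^i$, $0\le i<q$, of a cell in $J_*$. Hence $\Phi=\max_{j\le2q}\osc_{J_*}L_j$ satisfies $\Phi\asymp D$. By iv), $\Phi$ is $O(1/|W|)$-Lipschitz in $\la$. So $\Phi\ge\frac12\sup\Phi$ on an interval of length $\gtrsim|W|\sup\Phi$, and $\Phi^2\lesssim E$ gives the claim.
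\end{proof}

\subsection{Decay of the nonlinearity}
Let $K\ge2$ be an integer. The \emph{$K$-children} of $\cy$ are the maximal subcylinders with denominator at least $Kq$. They have disjoint interiors and cover the irrationals in $\cy$. We call $\cy$ \emph{$K$-regular} if $D+\eta_0|I|\le K^{-2}$ for all $\la\in W$ and all cells $I$.

\begin{lemma}\label{lem:decay}
If $\cy'\subset\cy$, then $E_{\cy'}\lesssim E_\cy$ on $W_{\cy'}$. There are absolute constants $K_0$ and $C_1\ge1$ such that, if $K\ge K_0$ and $\cy$ is $K$-regular, then its $K$-children satisfy
\[
\sum_{\cy'}\int_{W_{\cy'}}E_{\cy'}\,d\la\le\theta_K\int_{W}(E_\cy+q^{-2}\cN)\,d\la,\qquad \theta_K=C_1\frac{\log^2K}{K}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed parameter.} Let $K\ge1$, let $\cy'\subset\cy$ have denominator $Q\ge Kq$, and let $\la\in W_{\cy'}$. Write $M=M_{(K+1)q}$. We claim that every $7$-block $J$ of $\cy$ satisfies
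\begin{equation}\label{eq:trans}
E_{\cy'}\lesssim K^{-2}|J|\int_JM^2dx.
\end{equation}
Let $I'$ be a cell of $\cy'$. For each integer $m\in[-K,Q/q]$, choose a time $t_m\in[mq,(m+1)q)$ at which the left endpoint of $I'$ visits the first four cells of $J$. Since $1/Q<3\vartheta$, an integer translate $I'_m$ of $g^{t_m}I'$ lies in $J$.

The intervals $[t_m,t_m+(K+1)q]$, with $m$ in a single residue class modulo $K$, cover $[0,Q]$. For $j$ in such an interval, $|\p_xL_j-\p_xL_{t_m}|\le(M\circ g^{t_m})\p_xg^{t_m}$. Summing, and averaging over the residue classes, we get
\[
M_Q\le\frac2K\sum_m(M\circ g^{t_m})\,\p_xg^{t_m}.
\]
The times $t_m$ are distinct and lie in $[-Q,2Q]$. By Lemma \ref{lem:cells} for $\cy'$, the maps $g^{t_m}$ have bounded distortion on $I'$, and the $I'_m$ have bounded overlap. Hence
\[
|I'|^{1/2}\|M_Q\|_{L^2(I')}\lesssim\frac1K\sum_m|I'_m|^{1/2}\|M\|_{L^2(I'_m)}\lesssim\frac1K|J|^{1/2}\|M\|_{L^2(J)}.
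\]
This is \eqref{eq:trans}. The case $K=1$ gives the first assertion of the lemma.

Now let $K$ be large and $\cy$ be $K$-regular. All cells within $O(K)$ cells of $I_0$ are then near. In particular, $[-Kd,Kd]$ contains $\gtrsim K$ disjoint $7$-blocks, and averaging \eqref{eq:trans} over them gives
\begin{equation}\label{eq:trans2}
E_{\cy'}\lesssim K^{-3}d\int_{-Kd}^{Kd}M^2dx.
\end{equation}

\emph{Step 2: averaging over the parameter.} Put $\bar E=|W|^{-1}\int_W(E_\cy+q^{-2}\cN)\,d\la$. Introduce coordinates $\xi=x/d$ and $t$, where $\p_\la t=b_q(0,\la)/d$. By Lemma \ref{lem:cells}, $\p_\la t\asymp1/|W|$, so $t$ ranges over an interval of length $\asymp1$.

The logarithm of each term of $b_q$ oscillates by $O(K^{-2})$ on a cell. Thus $b_q=b_q(0)(1+O(1/K))$ within $O(K)$ cells of $I_0$. Also $\p_xA^i=1+O(1/K)$ for $0\le i\le K$. For such $i$ and $|\xi|\le2K$, it follows that
\[
b_{iq}=\sum_{m<i}\frac{b_q\circ A^m}{\p_xA^m}=b_q(0)\,(i+O(1)).
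\]
Let $\chi$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set $V_i=\chi(\xi/K)\,L_q\circ A^i$. The identity $\p_\la(L_q\circ A^i)=(\p_\la L_q)\circ A^i+b_{iq}\,\p_x(L_q\circ A^i)$ gives
\[
|V_i|+|\p_\xi V_i|+|(\p_t-i\p_\xi)V_i|\lesssim\big(|L_q|+d\,|\p_xL_q|+|W|\,|\p_\la L_q|\big)\circ A^i.
\]
By Lemma \ref{lem:cells} ii) and iv), the squared $L^2$ norm of the left-hand side in $(\xi,t)$ is $O(K\bar E)$. Lemma \ref{lem:vel} with $\kappa=1$ then shows that $\|\sum_{i\in\mathcal I}\p_\xi V_i\|^2\lesssim\#\mathcal I\cdot K\bar E$ for each $\mathcal I\subset\{0,\dots,K\}$.

Every initial segment of $\{0,\dots,K\}$ is a disjoint union of $O(\log K)$ dyadic segments. As in the Rademacher--Menshov inequality, we obtain
\[
\Big\|\max_{m\le K}\Big|\sum_{i<m}\p_\xi V_i\Big|\Big\|^2\lesssim\log K\sum_{\mathcal I\text{ dyadic}}\Big\|\sum_{i\in\mathcal I}\p_\xi V_i\Big\|^2\lesssim K^2\log^2K\cdot\bar E.
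\]
On $|\xi|\le K$, splitting an orbit into pieces of length $q$ gives
\[
d\,M\le\max_{m\le K}\Big|\sum_{i<m}\p_\xi V_i\Big|+\Big(\sum_{i\le K}\big(d\,(M_q\circ A^i)\,\p_xA^i\big)^2\Big)^{1/2}.
\]
The last term has squared norm $O(K^2\bar E)$. Hence $\int_W\big(d\int_{-Kd}^{Kd}M^2dx\big)d\la\lesssim K^2\log^2K\cdot|W|\bar E$. Since the windows of the children have disjoint interiors, \eqref{eq:trans2} concludes the proof.
\end{proof}

We now iterate the lemma. Generation $0$ consists of a cylinder $\cy$, and generation $k+1$ consists of the $K$-children of the $K$-regular members of generation $k$. Let $\mathcal E_k$ be the sum of $\int_{W_{\cy'}}E_{\cy'}$ over generation $k$. Then $\mathcal E_{k+1}\le\theta_K(\mathcal E_k+K^{-2k}\int_W\cN)$. Since $\theta_K\ge2K^{-2}$,
\begin{equation}\label{eq:gen}
\mathcal E_k\lesssim\theta_K^k\int_W(E_\cy+\cN)\,d\la.
\end{equation}

Fix $K_1\ge K_0$ with $\theta_{K_1}\le\frac12$. Cells have length at most $2$ and $D\lesssim\eta_0$, so we may take $\eta_0$ so small that every cylinder is $K_1$-regular. As $q_{n+2}\ge2q_n$, a cylinder $m$ levels below $\cy$ is contained in one of generation $\lfloor cm\rfloor$, for an absolute $c>0$. The first assertion of Lemma \ref{lem:decay} and \eqref{eq:gen} give
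\begin{equation}\label{eq:levels}
\sum_{\cy'\ m\text{ levels below }\cy}\ \int_{W_{\cy'}}E_{\cy'}\,d\la\lesssim2^{-cm}\int_W(E_\cy+\cN)\,d\la.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:fund}]
a) The part of the interval $\rho^{-1}(p/q)$ on either side of $\la_{p/q}$ lies in the window of a cylinder with $p_n/q_n=p/q$. Let $\la$ belong to this part. Then $A$ fixes every point of some orbit of $g$, so it has a fixed point in the interval $J_*$ from the proof of Lemma \ref{lem:cells} v). Since $\p_\la A(0)\asymp d/|W|$,
\[
\frac{|\la-\la_{p/q}|}{|W|}\lesssim\frac{|A(0)|}{d}\lesssim\frac1d\int_{J_*}|L_q|\,dx.
\]
The last expression is at most its mean over $W$ plus its total variation over $W$. By Lemma \ref{lem:cells} ii) and iv), it follows that
\[
|\la-\la_{p/q}|\lesssim|W|^{1/2}\Big(\int_W(E+q^{-2}\cN)\Big)^{1/2}.
\]
Sum this over the cylinders of level $m$, using the Cauchy--Schwarz inequality, $q^{-2}\lesssim2^{-m}$, and \eqref{eq:levels} for $\cy=[0,1]$. For that cylinder $E=\int_0^1|\p_xv|^2dx$. The sum is therefore $O(2^{-c'm}\|\nabla v\|_{L^2})$ with $c'>0$. Summing over $m$ proves a).

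b) Let $\mathcal O$ be an open set. The maximal cylinders contained in $\mathcal O$ have disjoint interiors and cover its irrational points in $[0,1]$. Since $|W_\cy|\lesssim|\cy|$, we get $|\rho^{-1}(\mathcal O\setminus\Q)|\lesssim|\mathcal O|$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Subsection \ref{sec:map} writes $P_\e$ as an Euler step for the guiding system, and Subsection \ref{sec:geo} deduces the geometric statements. In Subsection \ref{sec:cv} we construct an accurate coordinate on $S_\e$. In Subsection \ref{sec:dyn} we reduce $p_\e$ to families of the form \eqref{eq:family}. Throughout, $s=r-\ell+1\ge1$, the variable $\bx$ stays in a compact neighborhood of $\Gamma$, and $D^j$ denotes derivatives of order $j$ in all variables.

\subsection{The time-$T$ map}\label{sec:map}

\begin{lemma}\label{lem:G}
We have $P_\e=\id+\e^\ell G(\cdot,\e)$, where $G$ is of class $C^s$ up to $\e=0$ and $G(\cdot,0)=\f_\ell$. For $\e>0$ the function $G$ is of class $C^r$, and $|D^jG|\lesssim1+\e^{s-j}$ for $j\le r$.
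\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:main} is $\e$ times a $C^r$ function. Integrating that function along solutions gives $P_\e=\id+\e\hat G$, with $\hat G$ of class $C^r$ in $(\bx,\e)$. By hypothesis $\p_\e^i\hat G(\cdot,0)=0$ for $i<\ell-1$. Taylor's formula with integral remainder shows that $G=\hat G/\e^{\ell-1}$ is $C^s$.

Let $a+b=j\le r$. The Taylor polynomial of $\p_\bx^a\hat G$ in $\e$ of degree $r-a-1$ (zero if $a=r$) is divisible by $\e^{\ell-1}$, so it contributes $O(1)$ to $\p_\bx^a\p_\e^bG$. The $i$-th $\e$-derivative of the remainder is $O(\e^{r-a-i})$ for $i\le r-a$. By the Leibniz rule, the remainder contributes $O(\e^{r-j-\ell+1})$.
\end{proof}

\subsection{Existence, Regularity, Convergence, and Stability}\label{sec:geo}
We use the persistence theorem in the following form.

\begin{theorem}[{\cite[Theorem 4.1]{HPS}}; see also \cite{Fen}]\label{thm:HPS}
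Let $1\le s\le r$. Let $\Gamma$ be a compact $r$-normally hyperbolic invariant manifold of a $C^s$ diffeomorphism $\Phi_0$ defined near $\Gamma$. There is a neighborhood $V$ of $\Gamma$ such that, for every $\Phi$ sufficiently $C^1$-close to $\Phi_0$, the maximal invariant set of $\Phi$ in $V$ is an $r$-normally hyperbolic manifold diffeomorphic to $\Gamma$. It tends to $\Gamma$ in $C^s$ as $\Phi\to\Phi_0$ in $C^s$. Its local stable and unstable sets are manifolds, tangent to the sums of its tangent bundle with the stable and unstable bundles. If $\Phi$ is $C^r$, then these three manifolds are $C^r$.
\end{theorem}

Only $C^1$ closeness is needed for $C^r$ smoothness. Indeed, $r$-normal hyperbolicity is a $C^1$-open condition, and it forces a $C^1$ invariant manifold of a $C^r$ map to be $C^r$.

Let $\Phi_0$ be the time-one map of $\dot\bx=\f_\ell(\bx)$. The hyperbolic cycle $\Gamma$ is $r$-normally hyperbolic for $\Phi_0$. Put $m=\lfloor\e^{-\ell}\rfloor$. By Lemma \ref{lem:G}, $P_\e^m$ consists of $m$ Euler steps of size $\e^\ell$ for the field $G(\cdot,\e)$, which tends to $\f_\ell$ in $C^s$. The derivatives of $P_\e^m$ of orders $1,\dots,s$ are Euler approximations for the variational equations. Each of these is linear in its highest derivative, with uniformly continuous coefficients. The discrete Gr\"onwall inequality, applied order by order, gives $P_\e^m\to\Phi_0$ in $C^s$. This point of view is familiar from numerical analysis; compare \cite{Beyn}.

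Let $S_\e$ be the circle given by Theorem \ref{thm:HPS} for $\Phi=P_\e^m$. For small $\e$, the sets $P_\e^{\pm1}(S_\e)$ lie in $V$ and are invariant under $P_\e^m$. Hence $P_\e(S_\e)=S_\e$. The stable and unstable bundles are characterized by growth rates, so they are also invariant under $P_\e$. Let $M_\e$ be the union of the orbits of \eqref{eq:ext} through $\{0\}\times S_\e$. Statements a) and d), and the $C^r$ smoothness of $M_\e$, follow by suspension. The solution maps of \eqref{eq:main} for $t\in[0,T]$ tend to the identity in $C^r$, jointly in $(t,\bx)$. Therefore $M_\e\to\s^1\times\Gamma$ in $C^s$.

For joint regularity, fix $\e_*>0$ and the corresponding $m$. For small $c>0$, the map
\[
(\bx,\phi)\mapsto(P^m_{\e_*+c\sin\phi}(\bx),\phi),\qquad \phi\in\R/2\pi\Z,
\]
is $C^r$-close to $P_{\e_*}^m\times\id$. By Theorem \ref{thm:HPS}, it has a locally maximal invariant $C^r$ manifold close to $S_{\e_*}\times\R/2\pi\Z$. By local maximality, its fibers are the circles $S_{\e_*+c\sin\phi}$. This proves b). The bound on the Hausdorff distance in c) is part of Lemma \ref{lem:nf} below.

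\subsection{Change of variables}\label{sec:cv}
Fix a small $\delta$, restrict $\e$ to $[\delta,4\delta]$, and put
\[
\mu=\delta^\ell,\qquad \eta=\delta\mu^{r-2}\le\delta.
\]
Implied constants do not depend on $\delta$, and $o(1)$ refers to $\delta\to0$. Our aim is the following normal form.

\begin{lemma}\label{lem:nf}
There are a smooth parameter $k=k(\e)$ and a coordinate $x\in\R/\mu^{-1}\Z$ on $S_\e$, jointly of class $C^r$, in which $p_\e$ takes the form
\begin{equation}\label{eq:nf}
f(x,k)=x+\mu k+\mu U(x,k),\qquad \|U\|_{C^2}\lesssim\eta,\qquad |\p_k\p_xU|\lesssim\delta\eta.
\end{equation}
Moreover $\mu^2k=\e^\ell(T/\omega+O(\delta))$ and $d\e/dk\asymp\delta\mu$. The Hausdorff distance between $M_\e$ and $\s^1\times\Gamma$ is $O(\delta)$.
\end{lemma}

\begin{proof}
\emph{Step 1: classes of functions.} Define $\varpi_0=1$, and let $\varpi_{j+1}/\varpi_j$ equal $1$ for $j<s$, $1/\delta$ for $s\le j<r$, and $1/\mu$ for $j\ge r$. These ratios are non-decreasing, $\varpi_1=1$, and $\varpi_2\le\varpi_r=\delta/\mu$. Hence
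\begin{equation}\label{eq:weights}
\varpi_i\varpi_j\le\varpi_{i+j-1},\qquad \mu^j\varpi_{j+1}\le\delta\qquad(i,j\ge1).
\end{equation}
Let $\cA_i$ be the class of smooth functions with $|D^j\Phi|\le C_j\varpi_{i+j}$ for all $j\ge0$, uniformly in $\delta$. By the Leibniz rule, $\cA_i\cA_j\subset\cA_{i+j}$, and $\cA_1\cA_i\subset\cA_i$ for $i\ge1$. By \eqref{eq:weights} and Fa\`a di Bruno's formula, $\cA_i$ is preserved by right composition with maps in $\cA_0$.

Flows of $\cA_0$ fields for bounded times belong to $\cA_0$. So do implicit functions of $\cA_0$ equations with uniformly invertible linearization. In both cases one argues by induction on $j$. The $j$-th derivative solves a linear equation with bounded solution operator, whose right-hand side is a sum of terms of size $\varpi_l\varpi_{j_1}\cdots\varpi_{j_l}\le\varpi_j$, where $j_1+\dots+j_l=j$.

\emph{Step 2: an interpolating flow.} We use the modified equation of backward error analysis \cite[Chapter IX]{HLW}, after smoothing. Mollify $G$ in $(\bx,\e)$ at scale $\mu/2$, with a kernel supported in the unit ball whose moments of orders $1,\dots,r$ vanish. By Lemma \ref{lem:G}, the result $Z_0$ satisfies
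\[
Z_0\in\cA_0,\qquad |D^j(G-Z_0)|\lesssim\mu^{r-j}\varpi_r\quad(j\le r).
\]
For the moment, regard $h\in[0,4^\ell\mu]$ as an independent variable. We seek $Z=\sum_{i<r}h^iZ_i(\bx,\e)$ whose time-$h$ map $\phi_Z^h$ agrees with $\id+hZ_0$ up to order $h^r$. In the Lie series of $\phi_Z^h$, the coefficient of $h^{i+1}$ is $Z_i$ plus a linear combination of terms
\[
(Z_{i_1}\cdot\nabla)\cdots(Z_{i_{l-1}}\cdot\nabla)Z_{i_l},\qquad l\ge2,\quad i_1+\dots+i_l+l-1=i.
\]
This determines $Z_i\in\cA_i$ recursively. Since $\mu\varpi_{j+1}\le\varpi_j$, we have $Z\in\cA_0$ as a function of $(\bx,\e,h)$. By \eqref{eq:weights} and Lemma \ref{lem:G}, $Z=\f_\ell+O(\delta)$ and $\p_\bx Z=\p_\bx\f_\ell+o(1)$.

The function $h^{-1}(\phi_Z^h-\id)-Z_0=\int_0^1Z\circ\phi_Z^{th}\,dt-Z_0$ belongs to $\cA_0$, and its $h$-derivatives of order less than $r$ vanish at $h=0$. By Taylor's formula, its derivatives of order $j\le2$ are $O(\mu^{r-j}\varpi_r)$. From now on $h=\e^\ell$. Since $\mu^{r-1}\varpi_r=\eta$, we obtain
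\begin{equation}\label{eq:error}
|D^j(P_\e-\phi_Z^h)|\lesssim\eta\mu^{2-j},\qquad j\le2.
\end{equation}

\emph{Step 3: rescaling.} By the implicit function theorem, $Z$ has a limit cycle $\gamma(\theta,\e)$, $\theta\in\R/\Z$, with $\Omega(\e)\p_\theta\gamma=Z(\gamma)$. The functions $\gamma$, $\p_\theta\gamma$, $\Omega$ belong to $\cA_0$. Also $\Omega=T/\omega+O(\delta)$ and $\gamma=\gamma_0+O(\delta)$, where $\gamma_0$ parametrizes $\Gamma$. The normal bundle of $\Gamma$ is trivial, so we can fix a $C^\infty$ periodic frame $Q(\theta)$ transverse to $\gamma_0'$. In the coordinates $\bx=\gamma(\theta,\e)+Q(\theta)y$, the field $Z$ is in $\cA_0$ and takes the form
\begin{equation}\label{eq:field}
\dot\theta=\Omega+a^0(\theta,\e)y+B_1[y,y],\qquad \dot y=A^0(\theta,\e)y+B_2[y,y],
\end{equation}
with $a^0,A^0\in\cA_1$ and $B_1,B_2\in\cA_2$. Its time-$h$ map is $(\theta+h\Omega+h\tilde ay,\ y+h\tilde Ay)$, where $\tilde a,\tilde A\in\cA_1$.

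Set $\theta=\mu x$, $y=\mu Y$, and $k=h\Omega/\mu^2$. Since $\Omega'=O(1)$ and $\Omega''=O(1/\delta)$, we have $d\e/dk\asymp\delta\mu$ and $d^2\e/dk^2=O(\delta\mu^2)$. By \eqref{eq:weights} and \eqref{eq:error}, $P_\e$ becomes
\begin{equation}\label{eq:scaled}
x_1=x+\mu k+\mu(aY+\eta E_1),\qquad Y_1=Y+\mu(AY+\eta E_2),
\end{equation}
where, as functions of $(x,Y,k)$,
\begin{equation}\label{eq:slow}
|a|+|A|+\|E_i\|_{C^2}\lesssim1,\qquad \|Da\|_{C^1}+\|DA\|_{C^1}+\|\p_kE_i\|_{C^1}\lesssim\delta.
\end{equation}

\emph{Step 4: the invariant circle.} By Subsection \ref{sec:geo}, $S_\e$ is a graph $Y=W(x,k)$ of class $C^r$, with $\mu W=o(1)$ and $\p_xW=o(1)$. We show that
\begin{equation}\label{eq:W}
\|W\|_{C^2}\lesssim\eta.
\end{equation}
Let $(x_j,Y_j)_{j\in\Z}$ be the orbit of $(x,W(x,k))$, and put $A_j=A(x_j,Y_j,k)$ and $\theta_j=\mu x_j$. Then $\theta_{j+1}-\theta_j=h(T/\omega+o(1))$ and $\mu A_j=h(A_\Gamma(\theta_j)+o(1))$, where $\dot y=A_\Gamma(\theta)y$ is the normal variational equation of $\f_\ell$ along $\Gamma$. A real $2$-periodic $C^1$ Floquet change of frame turns $I+\mu A_j$ into $I+h(A_*+o(1))$, with $A_*$ constant and hyperbolic. Summing the stable part over the past and the unstable part over the future, and absorbing the $o(1)$ term, we find $c>0$ with the following property. If $\zeta_{j+1}=(I+\mu A_j)\zeta_j+\mu\nu_j$ and $\sup_je^{-c\mu|j|}|\zeta_j|<\infty$, then
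\begin{equation}\label{eq:dich}
|\zeta_0|\lesssim\sup_je^{-c\mu|j|}|\nu_j|.
\end{equation}

Taking $\zeta_j=Y_j$ gives $|W|\lesssim\eta$. Together with $\gamma=\gamma_0+O(\delta)$ and $\dot\bx=O(\delta)$, this proves the assertion about the Hausdorff distance.

For fixed $k$, let $w_i=\sup_x|D^iW|$, which is finite by periodicity. On the graph, $x_{j+1}=x_j+\mu k+\mu\hat U(x_j,k)$, where $\hat U=aW+\eta E_1$ satisfies $\p_x\hat U=o(1)$ and $|\p_k\hat U|\lesssim w_1+\eta$. Hence $|Dx_j|+|DY_j|\lesssim(1+w_1)e^{c\mu|j|/4}$. Differentiating the second equation of \eqref{eq:scaled}, we see that $\zeta_j=DY_j$ has $|\nu_j|\lesssim\eta(1+|Dx_j|+|DY_j|)$. By \eqref{eq:dich}, $w_1\lesssim\eta(1+w_1)$, so $w_1\lesssim\eta$.

Next, $|D^2\hat U|\lesssim w_2+\eta$ gives $|D^2x_j|+|D^2Y_j|\lesssim(w_2+\eta)e^{c\mu|j|}$. For $\zeta_j=D^2Y_j$ we have $|\nu_j|\lesssim\eta(e^{c\mu|j|}+|D^2x_j|+|D^2Y_j|)$. Thus $w_2\lesssim\eta(1+w_2)$, which proves \eqref{eq:W}.

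\emph{Step 5: removal of the term $aY$.} Let $\pi(\theta,\e)$ be the periodic row vector solving $\Omega\,\p_\theta\pi+\pi A^0+a^0=0$. By hyperbolicity, this equation has a uniformly bounded solution operator on continuous periodic functions. Differentiating it repeatedly shows that $\pi,\p_\theta\pi\in\cA_1$. By \eqref{eq:field}, the function $\Theta=\theta+\pi y$ satisfies
\[
\dot\Theta=\Omega+B_1[y,y]+\pi B_2[y,y]+\big(a^0y+B_1[y,y]\big)(\p_\theta\pi)y.
\]
Therefore $\Theta\circ\phi_Z^h=\Theta+h\Omega+hB_3[y,y]$ with $B_3\in\cA_2$. By \eqref{eq:weights}, $hB_3$ has $C^2$ norm $O(\delta)$ in the variables $(x,Y,k)$. Since $D\Theta\in\cA_1$, the increment of $\Theta/\mu$ under $P_\e$ is
\[
\mu k+\mu\big(hB_3[Y,Y]+\eta E_3\big),
\]
where $E_3$ satisfies the bounds on $E_i$ in \eqref{eq:slow}.

We take $\Theta/\mu=x+\pi W$ as the new coordinate on $S_\e$. By \eqref{eq:W}, it differs from $x$ by $O(\eta)$ in $C^2$. This gives \eqref{eq:nf} with $\|U\|_{C^2}\lesssim\eta$. The term with $B_3$ contributes $O(\delta\eta^2)$ to $\p_k\p_xU$. Every other term of $\p_k\p_xU$ is $\eta$ times a product containing either a derivative of $\p_kE_3$ or a factor $O(\eta)$. So $|\p_k\p_xU|\lesssim\delta\eta$.
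\end{proof}

\subsection{Dynamics}\label{sec:dyn}
Lemma \ref{lem:nf} gives $\rho=\mu^2k+O(\mu^2\eta)=\e^\ell T/\omega+O(\e^{\ell+1})$. Note that $\mu k\asymp1$, and that $k$ ranges over an interval of length $\asymp1/\mu$. We regard $f$ as a map of $\R$ and write $x_j=f^j(x)$. By \eqref{eq:nf} and Gr\"onwall's inequality,
\begin{equation}\label{eq:Sj}
x_j=x+j\mu k+S_j(x,k),\qquad \|S_j\|_{C^2}\lesssim\eta\qquad\text{for }|j|\lesssim1/\mu.
\end{equation}

\emph{Renormalization.} Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $t\in[0,1]$, put
\[
X(t,k)=\mu kt+\chi(t)\,\mu U(\mu k(t-1),k).
\]
The rule $X(t+1)=f(X(t))$ extends $X$ to a diffeomorphism of $\R$, of class $C^r$ in $(t,k)$. On bounded $t$-intervals, $X=\mu kt+O(\mu\eta)$ in $C^2$. For $m\in\Z$, define
\[
R_m(t,k)=X^{-1}\big(f^m(X(t))-1/\mu\big)=R_0(t,k)+m.
\]
These maps commute with $t\mapsto t+1$, and $R_m$ has translation number $m-1/\rho$. If $R_m\circ\mathsf h=\mathsf h(\cdot+m-1/\rho)$ for a lift $\mathsf h$ of a circle diffeomorphism, then $t\mapsto X(\mathsf h(t/\rho))$ conjugates the rotation by $\rho$ to $f$.

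Let $J_m=\{k:0\le R_m(0,k)\le1\}$. If $k\in J_m$, then $m\asymp1/\mu$. By \eqref{eq:Sj}, for $t\in[0,1]$,
\begin{equation}\label{eq:R}
R_m(t,k)=t+m-\frac1{\mu^2k}+\frac{S_m(X(t,k),k)}{\mu k}+O(\mu\eta)\qquad\text{in }C^2.
\end{equation}
In particular $\p_kR_0(0,k)\asymp1$ for all $k$. So the $J_m$ are $O(1/\mu)$ consecutive intervals. Apart from the two extreme ones, they have length $\asymp1$ and are mapped onto $[0,1]$ by $\la=R_m(0,k)$. These intervals cover the range $\e\in[\frac32\delta,3\delta]$.

In the parameter $\la$, each $R_m$ is a $C^r$ family of the form \eqref{eq:family}, with $\|u\|_{C^2}\lesssim\eta$. For small $\delta$, Section \ref{sec:fl} applies. Propositions \ref{prop:C2} and \ref{prop:Cr} give e.3). The function $\rho$ is non-decreasing, and by Proposition \ref{prop:ac} it is locally absolutely continuous on $(0,\bar\e]$. Since it is also bounded, e.1) follows.

\emph{The phase-locked set.} By Lemma \ref{lem:fund}, \eqref{eq:R}, and the Cauchy--Schwarz inequality, the locked values of $k$ in these intervals have measure at most a constant times
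\begin{equation}\label{eq:locked}
\eta+\mu^{-1/2}\Big(\sum_m\int_{J_m}\int_0^{f(0)}\big(|\p_x^2S_m|^2+|\p_k\p_xS_m|^2\big)dx\,dk\Big)^{1/2}.
\end{equation}
We claim that the sum is $O(\delta\eta^2/\mu)$. This is better by a factor $\delta$ than what \eqref{eq:Sj} gives.

Let $\psi$ be a cutoff equal to $1$ on $[0,1/\mu]$, supported in $[-1,1+1/\mu]$, with $\psi'=O(1)$. For $\iota\in\{0,1\}$, define
\[
\mathcal V(x,k)=\psi(x)\,(x/k)^\iota\,\p_xU(x,k),\qquad \Sigma_\iota(x,k)=\mu\sum_{j\in\Z}(\p_x\mathcal V)(x_j,k).
\]
Then $|\mathcal V|+|\p_x\mathcal V|\lesssim\eta$ and $|\p_k\mathcal V|\lesssim\delta\eta$, and $\Sigma_\iota$ is invariant under $f$.

Let $k\in J_m$ and $x\in[0,f(0)]$. Differentiate $S_m=\mu\sum_{0\le j<m}U(x_j,k)$, using \eqref{eq:nf}, \eqref{eq:Sj}, and $\eta\le\delta$:
\[
\p_x^2S_m=\mu\sum_{0\le j<m}(\p_x^2U)(x_j,k)+O(\delta\eta),\qquad
\p_k\p_xS_m=\mu\sum_{0\le j<m}j\mu\,(\p_x^2U)(x_j,k)+O(\delta\eta).
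\]
Here $j\mu=x_j/k+O(\mu)$. Apart from boundedly many $j$, we have $x_j\in[0,1/\mu]$ when $0\le j<m$, and $x_j\notin\operatorname{supp}\psi$ otherwise. Since $\mu\le\delta$, it follows that
\begin{equation}\label{eq:Sigma}
\p_x^2S_m=\Sigma_0+O(\delta\eta),\qquad \p_k\p_xS_m=\Sigma_1+O(\delta\eta).
\end{equation}

Let $\chi_0$ be a fixed compactly supported cutoff equal to $1$ on $[0,1]$, and put $V_j(x,k)=\chi_0(\mu x)\mathcal V(x_j,k)$ for $x\in\R$. Only indices $|j|\lesssim1/\mu$ give non-zero functions. By \eqref{eq:Sj},
\[
\p_xV_j=\chi_0(\mu x)(\p_x\mathcal V)(x_j,k)+O(\delta\eta),\qquad (\p_k-j\mu\p_x)V_j=O(\delta\eta).
\]
Apply Lemma \ref{lem:vel} with time variable $\mu k$ and $\kappa=\delta/\mu$. There are $O(1/\mu)$ functions, each supported on a set of area $O(1/\mu)$, and each integrand on the right-hand side is $O(\kappa\eta^2)$. Hence $\|\mu\sum_j\p_xV_j\|^2\lesssim\delta\eta^2/\mu$. Returning to the variable $k$,
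\[
\int\!\!\int_0^{1/\mu}|\Sigma_\iota|^2dx\,dk\lesssim\delta\eta^2/\mu^2.
\]
The interval $[0,1/\mu]$ contains $\gtrsim1/\mu$ non-overlapping iterates of $[0,f(0)]$, and $\p_xf^j\asymp1$ for these iterates. By the invariance of $\Sigma_\iota$, the integral over $x\in[0,f(0)]$ is $O(\delta\eta^2/\mu)$. With \eqref{eq:Sigma}, this proves the claim.

Thus \eqref{eq:locked} is $O(\delta^{1/2}\eta/\mu)$. Since $d\e/dk\asymp\delta\mu$,
\[
|\mathcal L\cap[\tfrac32\delta,3\delta]|\lesssim\delta^{3/2}\eta=\delta^{\ell(r-2)+5/2}.
\]
Summing over dyadic values of $\delta$ gives e.2) and completes the proof of Theorem \ref{thmA}.\qed

\section{Planar examples: proof of Theorem \ref{thmB}}\label{sec:B}

We work on a planar annulus with coordinates $(\theta,y)\in\R/\Z\times(-1,1)$. Any finite composition of time-one maps of fields $\e^iY$, with $i\ge1$ and $Y$ of class $C^r$, is the time-$T$ map of a system \eqref{eq:main}. It suffices to switch the fields on one after another, with smooth functions of $t$ of integral $1$. In all examples the last factor is
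\[
Z_\e(\theta,y)=(\theta+\e^\ell,e^{-\e^\ell}y),
\]
and the other factors contribute nothing to $\f_1,\dots,\f_\ell$. Thus $\f_\ell=\p_\theta-y\p_y$, with the hyperbolic limit cycle $\Gamma=\{y=0\}$.

Let $X_\e(\theta,y)=(\theta,y+\e)$. Given a $C^r$ field $Y$, let $W_0$ be the time-one map of $\e Y$, and set
\[
W_{j+1}=X_\e^{-1}\circ W_j\circ X_\e\circ W_j^{-1}.
\]
For smooth $Y$, these iterated commutators satisfy $W_j=\id+O(\e^{j+1})$. By Subsection \ref{sec:earlier}, Melnikov functions of order at most $r+1$ depend continuously on $Y\in C^r$. Hence, for $j\le r+1$ and every $Y\in C^r$, the first $j$ Melnikov functions of $W_j$ vanish.

\subsection{The range of $\ell$}
Take $\ell=r+1$, $Y=\varphi(y)\p_y$ with $\varphi(y)=y^r|y|^{1/2}$, and $P_\e=Z_\e\circ W_{r+1}$. The second component of $P_\e$ depends only on $y$. In the variable $z=y/\e$ it is, locally uniformly,
\[
z\mapsto z+\e^{r+1/2}\Delta^{r+1}\varphi(z)+o(\e^{r+1/2}),\qquad \Delta\varphi(z)=\varphi(z+1)-\varphi(z).
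\]
Since $\varphi^{(r+1)}(z)$ has the sign of $z$, the displacement is negative at $y=-(r+2)\e$ and positive at $y=\e$. For any fixed $y_0\in(0,1)$ and small $\e$, it is positive at $-y_0$ and negative at $y_0$, because the second component of $\f_{r+1}$ is $-y$. So there are three fixed points in $(-y_0,y_0)$. Each gives an invariant circle of $P_\e$, and a) follows.

\subsection{The regularity of the torus}
Take $P_\e(\theta,y)=Z_\e(\theta,y+\e^{N+1}\varphi(\theta))$, where $\varphi$ is $C^r$ but not $C^\beta$ for any $\beta>r$. The graph $y=w(\theta)$ of $S_\e$ satisfies $e^{\e^\ell}w(\theta+\e^\ell)-w(\theta)=\e^{N+1}\varphi(\theta)$. So $w$ is no smoother than $\varphi$, which proves b).

\subsection{The measure of phase locking}
Choose small $\delta_i$ with $\delta_{i+1}\le\delta_i/(10\ell)$, and put $c_i=\psi(2\delta_i)^{1/2}\to0$. We take $P_\e=Z_\e\circ W_\ell$ and $Y=\varphi(\theta,y)\p_\theta$, where $\varphi=\sum_i\varphi_i$ and $\varphi_i$ is supported in $\delta_i\le y\le\frac32\delta_i$. Then $S_\e=\{y=0\}$.

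The map $W_\ell$ is a product of factors $(X_\e^{-j}W_0X_\e^j)^{\pm1}$, $0\le j\le\ell$, and the total exponent for a given $j$ is $\pm\binom\ell j$. For $\e\in[\delta_i,\frac32\delta_i]$, only the factors with $j=1$ move points of $S_\e$. So $p_\e$ is the time-$(\pm\ell\e)$ map of $\varphi_i(\cdot,\e)\p_\theta$, followed by the rotation by $\e^\ell$.

Write $\delta=\delta_i$ and $\mu=\delta^\ell$. There are $\asymp1/\mu$ integers $q$ with $q^{-1/\ell}\in[1.1\delta,1.4\delta]$. They have size $\asymp1/\mu$, and the points $q^{-1/\ell}$ have spacing $\asymp\delta\mu$. Group them into blocks of $L$ consecutive integers, where $L$ is a small constant multiple of $1/\delta$, and keep every second complete block. For each kept block $\mathcal B$, choose a cutoff $\chi_{\mathcal B}(y)$ equal to $1$ within a distance $\asymp\mu$ of the points $q^{-1/\ell}$, $q\in\mathcal B$. We can arrange that the supports are disjoint subsets of $[\delta,\frac32\delta]$ and that $|\chi_{\mathcal B}^{(j)}|\lesssim\mu^{-j}$. Set
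\[
\varphi_i(\theta,y)=c_i\mu^r\sum_{\mathcal B}\chi_{\mathcal B}(y)\,L^{-1/2}\sum_{q\in\mathcal B}\pm\cos2\pi q\theta.
\]
We use the Rudin--Shapiro signs \cite{Rud}, for which each inner sum is uniformly $O(L^{1/2})$. By Bernstein's inequality, $|D^j\varphi_i|\lesssim c_i\mu^{r-j}$. Since $c_i\to0$, the function $\varphi$ is $C^r$.

Put $\nu=c_i\delta\mu^r$. The map $p_\e$ differs from the rotation by $\e^\ell$ by $O(\nu)$ in $C^0$ and by $O(\nu/\mu)$ in $C^1$. Let $q$ belong to a kept block, and let $|\e^\ell-1/q|\le c\,\nu\delta^{1/2}$. For $j\le q$ we have $p_\e^j(\theta)=\theta+j/q+O(\nu/\mu)$. Summation over the points $\theta+j/q$, $0\le j<q$, annihilates every frequency of the block except $q$. Hence
\[
\frac{p_\e^q(\theta)-\theta-1}{q}=\e^\ell-\frac1q\pm\ell\e c_i\mu^rL^{-1/2}\cos2\pi q\theta+O(\nu^2/\mu^2).
\]
The cosine has amplitude $\asymp\nu\delta^{1/2}$, while $\nu^2/\mu^2\lesssim\nu\delta$. For a small constant $c$, the right-hand side therefore changes sign with $\theta$, and $\rho(\e)=1/q$.

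We have found $\asymp1/\mu$ disjoint locked intervals, each of length $\asymp\nu\delta^{3/2}/\mu$. Thus $|\mathcal L\cap(0,2\delta_i]|\gtrsim c_i\delta_i^{\ell(r-2)+5/2}$, which proves c).

\subsection{The regularity of the conjugacy}
Let $b\in C_c^\infty(-3,3)$ satisfy $b(z)=z^r$ on $[-2,2]$. Define the $1$-periodic $C^r$ function
\[
\varphi(\theta)=\sum_{m\ge4}m^{-2}2^{-mr}\sum_{i\in\Z}\xi_{m,i}\,b(2^m\theta-i),
\]
where the $\xi_{m,i}$, with $i$ taken modulo $2^m$, are independent uniform random signs. The $C^r$ norm of $\varphi$ is bounded independently of the signs. The isotopy $\theta\mapsto\theta+t\e^{N+1}\varphi(\theta)$ is generated by $\e^{N+1}$ times a $C^r$ field. Following it by $Z_\e$, we obtain a system \eqref{eq:main} with $S_\e=\{y=0\}$ and
\[
p(\theta)=p_\e(\theta)=\theta+\e^\ell+\e^{N+1}\varphi(\theta).
\]

Fix a small $\e>0$, an exponent $\beta\in(r-\frac12,r)$, and $B\ge1$. Put $M=2^m$ and $\nu=\lfloor M/(40B)\rfloor$. Let $\mathcal C_m$ be the closed event that:
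\begin{itemize}
\item $p$ is conjugate to a rotation by a diffeomorphism $\mathsf h$ such that $\mathsf h'$ and $(\mathsf h^{-1})'$ have $C^{\beta-1}$ norms at most $B$;
\item the points $p^j(0)$, $0\le j<\nu$, are $10/M$-separated on the circle.
\end{itemize}
Suppose that the first condition holds with an irrational rotation number. If $q$ is the denominator of a convergent, then $q$ consecutive points of an orbit are $1/(2Bq)$-separated. So $\mathcal C_m$ holds when $20Bq\le M<40Bq$, hence for infinitely many $m$. We shall prove that
\begin{equation}\label{eq:prob}
\mathbb P(\mathcal C_m)\lesssim m^2M^{r-\beta-1/2},
\end{equation}
with constants depending on $\e,\beta,B$. This bound is summable. Statement d) then follows from the Borel--Cantelli lemma, applied to countably many pairs $(\beta,B)$, and from Fubini's theorem in $(\e,\xi)$.

We adapt Erd\H{o}s's argument for the Littlewood--Offord problem \cite{Erd}. Let $m$ be large, and condition on the signs of all levels other than $m$. Suppose that some choice of the remaining signs gives a map $p_*$ in $\mathcal C_m$. Let $\xi=(\xi_{m,i})_i$ vary in the whole cube $[-1,1]^M$. Then $p-p_*$ is $O(m^{-2}M^{-2})$ in $C^0$ and $O(m^{-2}M^{-1})$ in $C^1$. All iterates of $p_*$ have derivatives in $[B^{-2},B^2]$. Telescoping gives, for $j\le\nu$,
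\[
|p^j-p_*^j|\lesssim m^{-2}/M,\qquad\text{and then}\qquad |\log(p^j)'-\log(p_*^j)'|\lesssim m^{-2}.
\]
Put $t=1/(rB^2M)$. On $[0,rt]$ we thus have $(p^j)'=(p_*^j)'(0)(1+o(1))$ as $m\to\infty$, uniformly in $j$ and $\xi$.

Let $i_j$ be an integer nearest to $Mp_*^j(0)$. Then $Mp^j(\theta)-i_j\in[-2,2]$ for $\theta\in[0,rt]$. No other iterate of $[0,rt]$ of order less than $\nu$ meets the support of the bump with index $i_j$. Hence
\[
\frac{\p p^\nu(\theta)}{\p\xi_{m,i_j}}=\e^{N+1}m^{-2}M^{-r}\,\frac{(p^\nu)'(\theta)}{(p^{j+1})'(\theta)}\,\big(Mp^j(\theta)-i_j\big)^r.
\]
Up to $o(1)$, the quotient is constant on $[0,rt]$, and $Mp^j(\theta)$ is affine with slope $M(p_*^j)'(0)$. Let $\Phi(\xi)$ be the $r$-th forward difference of $p^\nu$ at $0$ with step $t$. It follows that $\p\Phi/\p\xi_{m,i_j}\gtrsim m^{-2}M^{-r}$ on the whole cube, for every $j<\nu$.

On $\mathcal C_m$, however, $p^\nu$ is bounded in $C^\beta$ up to an additive constant, so $|\Phi|\lesssim M^{-\beta}$. Fix all signs except the $\nu$ signs $\xi_{m,i_j}$. The choices belonging to $\mathcal C_m$ then contain no chain in $\{\pm1\}^\nu$ longer than $O(m^2M^{r-\beta})$. They are therefore a union of that many antichains. By Sperner's theorem, each antichain has probability $O(\nu^{-1/2})$. This proves \eqref{eq:prob} and completes the proof of Theorem \ref{thmB}.\qed

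\section*{Appendix}

We return to the notation of Section \ref{sec:fl}. An irrational $\alpha$ is of \emph{Roth type} if $\inf_{m\ge1}m^{1+\delta}\|m\alpha\|>0$ for every $\delta>0$, where $\|\cdot\|$ is the distance to $\Z$. Almost every $\alpha$ is of this type, and then $a_{n+1}=O(q_n^\delta)$ for every $\delta>0$.

Given $n$, greedy division writes each integer $j\ge0$ as
\begin{equation}\label{eq:greedy}
j=j_1+\sum_{i\ge n}c_iq_i,\quad 0\le j_1<q_n,\quad 0\le c_i\le a_{i+1},\qquad\text{so that}\qquad \|L_{j-j_1}\|_\infty\le\sum_{i\ge n}c_i\|L_{q_i}\|_\infty.
\end{equation}
In particular, if $\sum_ia_{i+1}\|L_{q_i}\|_\infty<\infty$, then the $L_j$ are uniformly bounded. In that case a subsequence of
\begin{equation}\label{eq:mean}
\frac1m\sum_{0\le j<m}\big(g^j-g^j(0)\big)
\end{equation}
converges to a bi-Lipschitz map $h$ with $h\circ g=h+\rho$, as in \cite{Her79}.

\subsection*{A.1. Proof of Proposition \ref{prop:ac}}
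Call an irrational $\alpha$ \emph{good} if $\alpha=\rho(\la)$ and $g_\la$ has a bi-Lipschitz conjugacy to the rotation. The parameter $\la$ is unique, since the windows shrink. Conjugating $g_{\la'}$ by the same map shows that $|\rho(\la')-\rho(\la)|\le C_\la|\la'-\la|$ for all $\la'$. So $\rho$ maps null sets of such parameters to null sets. By the Banach--Zarecki theorem, it suffices to show that almost every $\alpha$ is good. By the Lebesgue density theorem, it suffices to show that good numbers fill at least half of every cylinder $\cy$.

Let $\cy$ have level $n$, denominator $q$, and window $W$. Within any cylinder, the next partial quotient exceeds $t$ on a set of relative measure $O(1/t)$. So there is an absolute $\Lambda$ such that the numbers with $a_{n+m}\le\Lambda m^2$ for all $m\ge1$ fill three quarters of $\cy$. Let $\alpha$ be such a number. If its cylinder of level $n+m$ satisfies $\sup D\le m^{-4}$ on its window for every $m\ge1$, then $\alpha$ is good, by Lemma \ref{lem:cells} ii) and \eqref{eq:greedy}. Otherwise, let $m$ be the first index of failure, and let $\cy'$ be the corresponding cylinder, with denominator $Q$, window $W'$, and base cell $I'$. We claim that
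\begin{equation}\label{eq:compare}
|\cy'|/|\cy|\lesssim|W'|/|W|.
\end{equation}

Fix $\la\in W'$. For $j<Q$, the expansion \eqref{eq:greedy} involves only indices $i<n+m$, so $\|L_{j-j_1}\|_\infty\lesssim1$. The cell $I'$ lies within boundedly many cells of $I_0$. Hence
\[
|g^jI'|\asymp|g^{j_1}I'|\asymp|g^{j_1}I_0|\,|I'|/|I_0|.
\]
The number $\nu_i$ of values of $j-j_1$ for $j<q_i$ satisfies $\nu_{i+1}\le a_{i+1}\nu_i+\nu_{i-1}$, with $\nu_{n-1},\nu_n\le1$. Thus $\nu_i\le2q_i/q$ for $i\ge n$, and each $j_1$ occurs at most $2Q/q$ times. By Lemma \ref{lem:cells} i),
\[
1\lesssim\sum_{j<Q}|g^jI'|\lesssim\frac Qq\frac{|I'|}{|I_0|},\qquad\text{and so}\qquad
\sigma_{\cy'}\lesssim\frac Qq\frac{|I_0|}{|I'|}\,\sigma_\cy\lesssim\frac{Q^2}{q^2}\,\sigma_\cy.
\]
By Lemma \ref{lem:cells} iii), this is \eqref{eq:compare}.

Lemma \ref{lem:cells} v) gives $|W'|\lesssim m^{12}\int_{W'}E_{\cy'}$. Also $E_\cy+\cN\lesssim\eta_0^2$. By \eqref{eq:levels} and \eqref{eq:compare}, the cylinders $\cy'$ have total relative measure $\lesssim\eta_0^2\sum_mm^{12}2^{-cm}$ in $\cy$. This is less than $\frac14$ when $\eta_0$ is small.\qed

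\subsection*{A.2. Proof of Proposition \ref{prop:C2}}
For $\la\notin\rho^{-1}(\Q)$, let $\cy_n$ be the cylinder of level $n$ containing $\rho(\la)$, and write $W_n,D_n,E_n$ for its data. Discard a null set of parameters. By Lemma \ref{lem:fund} b), we may assume that $\rho(\la)$ is of Roth type. By the ergodic theorem for the Gauss map, we may also assume that $\sum_{i\le n}(a_i+1)^{1/2}\le Cn$ for large $n$, with $C$ absolute.

The integral over $\la$ of $\sum_n|W_n|^{-1}\int_{W_n}E_n$ is finite, by \eqref{eq:levels}. Hence Lemma \ref{lem:cells} v) gives $\sup_{W_n}D_n\to0$ for almost every $\la$. The lengths of the cells also tend to $0$, uniformly on $W_n$. Indeed, given $t>0$, Denjoy's theorem provides a map $g_\la^j-l$ with positive translation number that moves every point by less than $t$. Both properties hold uniformly for nearby parameters, and $H<g^j-l$ on $W_n$ for large $n$. Thus, for each $K$, all the cylinders $\cy_n$ with $n$ large are $K$-regular.

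Fix a large $K$, and start the generations in \eqref{eq:gen} from such a cylinder. Let $n_k$ be the level of the member of generation $k$ containing $\rho(\la)$, and put $Q_k=q_{n_k}$. There are countably many possible starting cylinders. So \eqref{eq:gen} and the Borel--Cantelli lemma give $E_{n_k}(\la)\le(2\theta_K)^k$ for almost every $\la$ and all large $k$.

By the definition of children, $KQ_{k-1}\le Q_k\le K(a_{n_k}+1)Q_{k-1}$. The inequality of arithmetic and geometric means gives $\prod_{i=1}^k(a_{n_i}+1)\le(Cn_k/k)^{2k}$, and $n_k\lesssim\log Q_k$. Therefore $z=k^{-1}\log Q_k$ satisfies $z\le\log K+2\log z+O(1)$ for large $k$, that is, $z\le\log K+O(\log\log K)$. Consequently
\[
E_{n_k}(\la)\le Q_k^{-1+O(\log\log K/\log K)}.
\]
For $n_k\le n<n_{k+1}$ we have $q_n<KQ_k$ and $E_n\lesssim E_{n_k}$. Since $K$ is arbitrary, for every $\delta>0$,
\[
\|L_{q_n}\|_\infty\lesssim D_n\lesssim q_n^{-1/2+\delta},
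\]
where the constants now depend on $\la$ and $\delta$.

It follows that $\sum_{i\ge n}a_{i+1}\|L_{q_i}\|_\infty\lesssim q_n^{-1/2+2\delta}$. So the conjugacy is bi-Lipschitz, and the cells of level $n$ have length at least $c/q_n$ for some $c>0$. Let $c/q_{n+1}<|x-x'|\le c/q_n$. Then $x$ and $x'$ lie in a common cell of level $n$. By \eqref{eq:greedy}, for all $j\ge0$,
\[
|L_j(x)-L_j(x')|\le D_n+2\|L_{j-j_1}\|_\infty\lesssim q_n^{-1/2+2\delta}\lesssim|x-x'|^{1/2-3\delta}.
\]
The maps \eqref{eq:mean} are therefore bounded in $C^{3/2-3\delta}$, and so is their limit.\qed

\subsection*{A.3. Proof of Proposition \ref{prop:Cr}}
We start from the following theorem and gain half a derivative.

\begin{theorem}[Herman \cite{Her79}, Yoccoz \cite{Yoc}]\label{thm:HY}
A $C^r$ circle diffeomorphism, $r\ge3$, whose rotation number is of Roth type is $C^{r-1-\delta}$ conjugate to a rotation for every $\delta>0$.
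\end{theorem}

Fix a small $\delta>0$ and a large $B$, and put $b=r-1-\delta$. For irrational $\alpha=\rho(\la)$, let $k=k_\alpha$ be the conjugacy with $g_\la(k(x))=k(x+\alpha)$ and $k(0)=0$. Let $\Omega$ be the compact set of $\alpha\in[0,1]$ such that $\|m\alpha\|\ge B^{-1}m^{-1-\delta}$ for all $m\ge1$ and $\|k_\alpha^{\pm1}-\id\|_{C^b}\le B$. By Theorem \ref{thm:HY} and Lemma \ref{lem:fund} b), it suffices to show that $k_\alpha\in C^{r-1/2-O(\delta)}$ for almost every $\alpha\in\Omega$. Here $O(\delta)$ in an exponent depends only on $r$, while other constants may depend on $B$, $\delta$, and the family.

For $\alpha\in\Omega$, the points $m\alpha$, $|m|\le8M$, are $\gtrsim M^{-1-\delta}$ apart on the circle. Hence
\begin{equation}\label{eq:div}
\Big(\sum_{0<|m|\le8M}\|m\alpha\|^{-2}\Big)^{1/2}\lesssim M^{1+\delta}.
\end{equation}

\emph{Step 1: dependence on $\alpha$.} Let $\alpha,\tilde\alpha\in\Omega$ correspond to $\la,\tilde\la$, and put $\Delta=|\alpha-\tilde\alpha|$. Conjugating $g_{\tilde\la}$ by $k_\alpha$ and using $\p_\la g\ge\frac12$, we see that $|\la-\tilde\la|\lesssim\Delta$. The function $w=k_\alpha^{-1}\circ k_{\tilde\alpha}-\id$ vanishes at $0$ and satisfies
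\[
w(x+\tilde\alpha)-w(x)=\alpha-\tilde\alpha+\big(k_\alpha^{-1}\circ g_{\tilde\la}-k_\alpha^{-1}\circ g_\la\big)(k_{\tilde\alpha}(x)).
\]
The right-hand side is $O(\Delta)$ in $C^{1-\delta}$, and $w$ is bounded in $C^{2-\delta}$. By \eqref{eq:div} and Parseval's identity,
\[
\sum_{M\le|m|<2M}|\hat w_m|\lesssim\min(M^{2\delta}\Delta,\,M^{-3/2+\delta}).
\]
Summing over dyadic $M$, and then interpolating with the $C^{2-\delta}$ bound, we get
\begin{equation}\label{eq:dep}
\|k_\alpha-k_{\tilde\alpha}\|_\infty\lesssim\Delta^{1-2\delta},\qquad \|k_\alpha'-k_{\tilde\alpha}'\|_\infty\lesssim\Delta^{1/3}.
\end{equation}

\emph{Step 2: a linear equation at frequency $M$.} Let $M$ be a large power of $2$, and put $N=M^{1-\delta}$. Let $S$ be convolution with $N\mathcal K(N\,\cdot)$, where $\hat{\mathcal K}$ is smooth, even, supported in $[-1,1]$, and equal to $1$ near $0$. Then $k_*=Sk$ is a diffeomorphism, and $k_*''=O(N^\delta)$. Define periodic functions $z$ and $\phi$ by
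\[
k=k_*\circ(\id+z),\qquad g\circ k_*=k_*\circ(\id+\alpha+\phi).
\]
Then $z=O(N^{-b})$, $z'=O(N^{1-b})$, and $z(x+\alpha)-z(x)=\phi(x+z(x))$. We claim that
\begin{equation}\label{eq:quad}
\|\phi'\|_\infty\|z\|_\infty\lesssim N^{-r-1/2+2\delta}.
\end{equation}
For $r\ge4$ it is enough to note that $\phi'=O(N^{1-b})$, because $\id+\alpha+\phi$ is the conjugate of the rotation by $\id+z$.

For $r=3$, we use $k_*(\cdot+\alpha)=S(g\circ k)$, which gives $|\phi|\lesssim|S(g\circ k)-g\circ k_*|$. Expand $g$ to second order at $k_*(x)$. The linear term integrates to zero, and the remainder contributes $O(N^{-3})$. In the quadratic term, $k(x-t)-k_*(x)=-k'(x)t+O(|t|^b+N^{-b})$, and the second moment of $\mathcal K$ vanishes. So that term contributes $O(N^{-1-b})$. Hence $\phi=O(N^{-3+\delta})$. Since $\phi''=O(N^\delta)$, interpolation gives $\phi'=O(N^{-3/2+\delta})$, and \eqref{eq:quad} follows.

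Now put
\[
\phi_0=k_*^{-1}\circ Sg\circ k_*-\id-\alpha,\qquad \psi_\alpha(x)=\frac{(g-Sg)(k(x))}{k'(x+\alpha)}.
\]
The $j$-th derivative of $\phi_0$ is $O(N^j)$ for every $j$. So its Fourier coefficients in $\mathcal M=\{m:M/8\le|m|\le8M\}$ are smaller than any power of $1/M$. The function $g-Sg$ is $O(N^{-r})$, and its first derivatives in $x$ and $\la$ are $O(N^{1-r})$. By the mean value theorem, $\phi-\phi_0=\psi_\alpha+O(N^{-r-1/2})$. Also $\psi_\alpha=O(N^{-r})$, and \eqref{eq:dep} gives
\[
\|\psi_\alpha-\psi_{\tilde\alpha}\|_\infty\lesssim N^{1-r}\Delta^{1-2\delta}+N^{-r}\Delta^{1/3}.
\]

Take a maximal $M^{-3/2}$-separated subset of $\Omega$. Let $\Psi_\alpha$, $\alpha\in[0,1]$, be the piecewise linear interpolation of $\psi_\alpha$ between its points, constant beyond the extreme ones. The last estimate shows that
\[
\|\Psi_\alpha\|_\infty+M^{-1}\|\p_\alpha\Psi_\alpha\|_\infty\lesssim M^{-r+O(\delta)},\qquad
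\|\Psi_\alpha-\psi_\alpha\|_\infty\lesssim M^{-r-1/2+O(\delta)}\quad(\alpha\in\Omega).
\]
Thus $z(\cdot+\alpha)-z=\phi_0+\Psi_\alpha+O(M^{-r-1/2+O(\delta)})$. Let $c_m(\alpha)$ be the Fourier coefficients of $\Psi_\alpha$. By \eqref{eq:div} and Parseval's identity,
\begin{equation}\label{eq:z}
\sum_{m\in\mathcal M}|\hat z_m|\lesssim\sum_{m\in\mathcal M}\frac{|c_m(\alpha)|}{\|m\alpha\|}+M^{-r+1/2+O(\delta)}.
\end{equation}

\emph{Step 3: integration over $\alpha$.} Given $m\in\mathcal M$, divide $[0,1]$ into $|m|$ equal intervals $J$. On each of them,
\[
\int_{J\cap\Omega}\frac{d\alpha}{\|m\alpha\|}\lesssim\frac{\log M}{M},\qquad \sup_J|c_m|\le|m|\int_J|c_m|+\int_J|c_m'|.
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\int_\Omega\sum_{m\in\mathcal M}\frac{|c_m(\alpha)|}{\|m\alpha\|}\,d\alpha\lesssim\log M\int_0^1\sum_{m\in\mathcal M}\big(|c_m|+M^{-1}|c_m'|\big)d\alpha\lesssim M^{-r+1/2+O(\delta)}.
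\]
By Markov's inequality and the Borel--Cantelli lemma, the left-hand side of \eqref{eq:z} is $O(M^{-r+1/2+O(\delta)})$ for almost every $\alpha\in\Omega$ and all large dyadic $M$.

Finally, $k=k_*+k_*'z+O(N^{\delta-2b})$, and $2b-\delta>r-\frac12$. The functions $k_*-\id$ and $k_*'$ contain only frequencies of size at most $N=o(M)$. So the Littlewood--Paley block of $k-\id$ at frequencies $M/2\le|m|\le2M$ receives nothing from $k_*-\id$, and from $k_*'z$ it involves only the $\hat z_m$ with $m\in\mathcal M$. Its supremum is therefore $O(M^{-r+1/2+O(\delta)})$. By the Littlewood--Paley characterization of H\"older spaces, $k\in C^{r-1/2-O(\delta)}$.\qed

\end{document}
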